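\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\hat}{\widehat}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}

\begin{document}

\title{A short proof of the central limit theorem for scaled eigenvectors of random dot product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of
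\citet{athreya2013} that the scaled errors in the spectral estimates of
the latent positions of a random dot product graph converge to a mixture
of Gaussians. We align the estimate with the truth by least squares. This
produces one exact matrix identity, and each perturbation bound we need
follows on multiplying that identity by a single matrix. Apart from the
classical limit theorems, the only tools are the inequalities of Weyl and
Hoeffding. As corollaries, we recover the conditional and joint limit
theorems and the limit theorem for the leading eigenvector of an
Erd\H{o}s--R\'enyi graph.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The leading eigenvectors of an adjacency matrix are a standard starting
point for clustering, classification and testing on networks
\citep{athreya2018}. In the random dot product graph model
\citep{young2007}, these eigenvectors, suitably scaled, estimate the latent
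positions of the vertices, and \citet{athreya2013} proved that the error at
a fixed vertex is asymptotically a mixture of normals. The normal law comes
from a sum of independent vectors and is easy to identify. The work, in the
original proof and in later ones, lies in showing that everything else is
negligible. Here we reduce that work to a few lines of matrix algebra. We
prove the theorem in every fixed dimension, including the almost sure
convergence of the aligning rotations, and we use none of the earlier
estimates for spectral embeddings.

The paper is arranged as follows. Section~\ref{sec:background} reviews the
known proofs and identifies the ideas we borrow. Section~\ref{sec:oned}
states the one-dimensional theorem and previews the calculation in scalar
form. Section~\ref{sec:multid}, which can be read on its own, contains the
complete proof in general dimension, followed by corollaries. We close with
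a brief discussion in Section~\ref{sec:disc}.

\section{Background and Related Work}
\label{sec:background}

In a random dot product graph the adjacency matrix has the form
$A=XX^\top+E$, where the rows of $X$ are the latent positions and $E$ is
noise. The estimate $\hat X$ consists of the leading eigenvectors of $A$,
scaled by the square roots of their eigenvalues. \citet{athreya2013} compare
$\hat X$ with the result of one step of the power method started at the
truth. Their argument imports consistency bounds from \citet{sussman2014}
and a matrix concentration inequality from \citet{oliveira2009}. It then
proves two finer estimates, one comparing the eigenvalues of $A$ with those
of $XX^\top$ and one for the inner products of their eigenvectors. The
second requires distinct eigenvalues.

\citet{tang2018} remove that requirement and state the expansion
\begin{equation}
\label{eq:known}
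\hat X W^\top-X=EX(X^\top X)^{-1}+\text{remainder},
\end{equation}
with $W$ orthogonal and the remainder small in Frobenius norm. Proofs along
these lines appear in \citet{levin2017} and in the survey of
\citet{athreya2018}, and the recent extension by \citet{park2026} follows the
same route. One aligns the two orthonormal eigenbases by a Procrustes
rotation, applies the theorem of \citet{davis1970}, shows that the rotation
nearly intertwines the two eigenvalue matrices and their square roots, and
bounds the terms of a decomposition of the remainder one at a time.

Two other approaches give row-wise control of the remainder.
\citet{cape2019} expand the eigenvectors in a series in powers of $E$; see
also \citet{rubin2022}. \citet{xie2024} uses the leave-one-out method of
\citet{abbe2020}. Both still need the Davis--Kahan theorem and an
approximate commutation argument. These later papers prove more than we do,
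since they cover sparse graphs and give quantitative bounds.
\citet{agterberg2023} survey the area.

Several of our ingredients are borrowed. The power method step, the
conditional central limit theorem for the linear term, and the use of
exchangeability to pass from a Frobenius bound to one row are due to
\citet{athreya2013}; the last was sharpened by \citet{levin2017}. Aligning
an estimate by a regression matrix, and multiplying the model equation on
either side to study that matrix, are devices from the theory of factor
models \citep{bai2020,bai2023}. Our proof of Eq.~\eqref{eq:NB} is a
two-line instance of the usual argument for the Davis--Kahan theorem.

Our contribution is Lemma~\ref{lem:identity}, which organizes the proof
around the residual $N=A-\hat X\hat X^\top$. With the least squares
alignment, the remainder in Eq.~\eqref{eq:known} is \emph{exactly} one
term, $-NX(X^\top X)^{-1}$. The same identity shows that this term is small
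and that the alignment is nearly orthogonal. The eigenvectors of $XX^\top$
never appear in the proof, so there are no eigenbases to match and no square
roots of eigenvalues to commute. No preliminary consistency theorem is
needed, and the crude bound $\|E\|=o(n)$ replaces matrix concentration.

\section{Central limit theorem for one-dimensional random dot product graphs}
\label{sec:oned}

Let $X_1,\dots,X_n$ be independent with common distribution $F$ on $[0,1]$,
and suppose $\delta=\Ex[X_1^2]>0$. Given $X=[X_1,\dots,X_n]^\top$, join each
pair $i<j$ independently with probability $X_iX_j$, and let $A$ be the
adjacency matrix. Let $\hat X$ be a leading eigenvector of $A$, scaled so
that $\|\hat X\|^2$ is the largest eigenvalue and signed so that
$X^\top\hat X\geq0$. Here and below, $\Phi(\cdot,\Sigma)$ is the
distribution function of $\mathcal N(0,\Sigma)$.

\begin{theorem}[\citealp{athreya2013}]
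\label{thm:oned}
Let $\sigma^2(x)=x\Ex[X_1^3]-x^2\Ex[X_1^4]$. For each fixed $i$ and every
$z\in\R$,
\[
\Pr\bigl\{\sqrt n(\hat X_i-X_i)\leq z\bigr\}\longrightarrow
\int\Phi\bigl(z,\delta^{-2}\sigma^2(x)\bigr)\,dF(x).
\]
\end{theorem}

Taking $F$ to be the point mass at $\sqrt p$ gives the following.

\begin{corollary}
In an Erd\H{o}s--R\'enyi graph with edge probability $p\in(0,1)$,
$\sqrt n(\hat X_i-\sqrt p)$ converges in distribution to
$\mathcal N(0,1-p)$.
\end{corollary}

We deduce Theorem~\ref{thm:oned} from the general case in
Section~\ref{sec:cor}, and only preview the calculation here. Put
$E=A-XX^\top$, $N=A-\hat X\hat X^\top$, $g=\|X\|^2$ and
$\kappa=X^\top\hat X/g$. Applying both sides of
$\hat X\hat X^\top=XX^\top+E-N$ to $X/g$ gives
\[
\kappa\hat X=X+EX/g-NX/g.
\]
The term $EX/g$ supplies the normal limit, so we must dispose of $NX/g$ and
of the factor $\kappa$. Multiplying the identity by $N$, which annihilates
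$\hat X$, and by $X^\top/g$, we get
\[
NX=N(NX-EX)/g,\qquad \kappa^2=1+X^\top(EX-NX)/g^2.
\]
Since $\|N\|\leq\|E\|=o(g)$, the first equation makes $NX$ of smaller order
than $EX$. The second then gives $\kappa=1+\oP(n^{-1/2})$. The same steps
work in any dimension.

\section{Central limit theorem for finite-dimensional random dot product graphs}
\label{sec:multid}

We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|\cdot\|_F$
for the Frobenius norm. If $M$ is an $n\times d$ matrix, $M_i\in\R^d$ is its
$i$th row, written as a column. The symbols $\OP$ and $\oP$ refer to
boundedness and convergence to zero in probability.

\begin{definition}[Random dot product graph]
Let $F$ be a distribution on a subset of $\R^d$ in which any two points,
equal or not, have inner product in $[0,1]$. Let $X_1,X_2,\dots$ be
independent with law $F$, and put $X=[X_1,\dots,X_n]^\top$. We write
$(X,A)\sim\mathrm{RDPG}(F)$ if $A$ is symmetric with zero diagonal and,
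given $X$, the entries $A_{ij}$, $i<j$, are independent Bernoulli variables
with means $X_i^\top X_j$. We set $\Delta=\Ex[X_1X_1^\top]$ and
$E=A-XX^\top$.
\end{definition}

Note that $\|X_i\|\leq1$ and $|E_{ij}|\leq 1$. Our almost sure statements
hold however the edges are coupled for different $n$.

\begin{definition}[Embedding of $A$]
\label{def:embedding}
Let $\hat S$ be the diagonal matrix of the $d$ eigenvalues of $A$ of largest
magnitude, in decreasing order of magnitude, and let the columns of $\hat V$
be corresponding orthonormal eigenvectors. The embedding of $A$ is
$\hat X=\hat V|\hat S|^{1/2}$. We choose the signs of the columns so that
$X^\top\hat X$ has nonnegative diagonal.
\end{definition}

The sign convention matters only for the assertion $W_n\to I$ below, which
cannot hold without some such convention.

We use two classical inequalities. Weyl's inequality
\citep[Corollary~III.2.6]{bhatia1997} says that adding a symmetric matrix
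$E$ to a symmetric matrix moves the $k$th largest eigenvalue by at most
$\|E\|$, for every $k$. Hoeffding's inequality \citep{hoeffding1963} says
that a sum of at most $n$ independent, mean zero variables in $[-1,1]$
exceeds $t$ in absolute value with probability at most $2e^{-t^2/(2n)}$.

We first record three crude bounds on the noise.

\begin{proposition}
\label{prop:noise}
If $(X,A)\sim\mathrm{RDPG}(F)$, then $\|E\|/n\to0$ almost surely, and both
$\|EX\|_F$ and $\|X^\top EX\|_F$ are $\OP(n)$.
\end{proposition}

\begin{proof}
Condition on $X$. For $i\neq j$, the terms of $(E^2)_{ij}=\sum_kE_{ik}E_{kj}$
with $k\neq i,j$ are independent with mean zero. By Hoeffding's inequality,
a union bound and the Borel--Cantelli lemma, almost surely every
off-diagonal entry of $E^2$ is at most $n^{2/3}+2$ in absolute value for all
large $n$. The norm of a symmetric matrix is at most its largest absolute
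row sum, so $\|E\|^2=\|E^2\|\leq n+n(n^{2/3}+2)=o(n^2)$.

Next, if $u,v\in\R^n$ depend only on $X$, then adding the squared mean and
the variance gives
\[
\Ex\bigl[(u^\top Ev)^2\mid X\bigr]
\leq\Bigl(\sum_i|u_iv_i|\Bigr)^2+\frac14\sum_{i<j}(u_iv_j+u_jv_i)^2
\leq2\|u\|^2\|v\|^2.
\]
Sum over the columns $v$ of $X$, and over the columns $u$ of either $I_n$ or
$X$. As $\|X\|_F^2\leq n$, both $\Ex\|EX\|_F^2$ and $\Ex\|X^\top EX\|_F^2$
are at most $2n^2$.
\end{proof}

The next lemma is deterministic, and it is all the perturbation theory we
need.

\begin{lemma}
\label{lem:identity}
Let $A=XX^\top+E$ be symmetric with embedding $\hat X$. Suppose that
$G=X^\top X$ is invertible and that $\epsilon=\|E\|\,\|G^{-1}\|<1/2$. Put
\[
B=XG^{-1},\qquad K=B^\top\hat X,\qquad N=A-\hat X\hat X^\top.
\]
Then $\|KK^\top-I\|\leq2\epsilon$, and
\begin{align}
\hat XK^\top&=X+EB-NB,\label{eq:identity}\\
\|NB\|_F&\leq2\epsilon\|EB\|_F,\label{eq:NB}\\
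KK^\top-I&=B^\top EB-B^\top NB,\label{eq:KK}\\
K\hat S-GK&=B^\top E\hat X.\label{eq:KS}
\end{align}
\end{lemma}

\begin{proof}
The nonzero eigenvalues of $XX^\top$ are those of $G$, and they exceed
$2\|E\|$. By Weyl's inequality, $d$ eigenvalues of $A$ exceed $\|E\|$ and
the rest lie in $[-\|E\|,\|E\|]$. Thus $\hat X^\top\hat X=\hat S$, and $N$
is the part of the spectral decomposition of $A$ that belongs to the
remaining eigenvalues. In particular,
\[
N\hat X=0\qquad\text{and}\qquad\|N\|\leq\|E\|.
\]
Since $X^\top B=I$, multiplying $\hat X\hat X^\top=XX^\top+E-N$ on the right
by $B$ gives Eq.~\eqref{eq:identity}. We now multiply
Eq.~\eqref{eq:identity} on the left by three matrices.

Multiplying by $N$ gives $NX=N(NB-EB)$, that is, $NB=N(NB-EB)G^{-1}$. Hence
$\|NB\|_F\leq\epsilon(\|NB\|_F+\|EB\|_F)$, and Eq.~\eqref{eq:NB} follows.

Multiplying by $B^\top$ gives Eq.~\eqref{eq:KK}. As $B^\top B=G^{-1}$, its
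right side has norm at most $2\|E\|\,\|B\|^2=2\epsilon$.

Multiplying by $\hat X^\top$ gives $\hat SK^\top=K^\top G+\hat X^\top EB$,
the transpose of Eq.~\eqref{eq:KS}.
\end{proof}

We can now prove the main theorem of \citet{athreya2013}, which is
Theorem~4.8 of their preprint. Those authors assume the hypothesis of the
last sentence throughout.

\begin{theorem}
\label{thm:main}
Let $(X,A)\sim\mathrm{RDPG}(F)$ with $\Delta$ invertible, and put
\[
\Sigma(x)=\Delta^{-1}\,
\Ex\bigl[(x^\top X_1)(1-x^\top X_1)X_1X_1^\top\bigr]\,\Delta^{-1}.
\]
There are orthogonal matrices $W_n$ such that, for each fixed $i$,
$\sqrt n(W_n\hat X_i-X_i)$ converges in distribution to the mixture
$\int\mathcal N(0,\Sigma(x))\,dF(x)$. In other words,
\begin{equation}
\label{eq:clt}
\Pr\bigl\{\sqrt n(W_n\hat X_i-X_i)\leq z\bigr\}\longrightarrow
\int\Phi(z,\Sigma(x))\,dF(x)
\end{equation}
at every continuity point $z\in\R^d$ of the right side. If $\Delta$ is
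diagonal with strictly decreasing diagonal entries, then $W_n\to I$ almost
surely.
\end{theorem}

\begin{proof}
We use the notation of Lemma~\ref{lem:identity}. By the strong law and
Proposition~\ref{prop:noise}, almost surely $G/n\to\Delta$,
$\|B\|^2=\|G^{-1}\|=O(1/n)$ and $\epsilon\to0$. So the event $\mathcal E_n$
that the lemma applies occurs for all large $n$, almost surely, and we may
work on it. There $KK^\top$ is positive definite, and we define
\[
H=(KK^\top)^{-1/2},\qquad W_n=HK,
\]
so that $W_n$ is orthogonal. Off $\mathcal E_n$ we take $W_n=I$. Row $i$ of
Eq.~\eqref{eq:identity} reads $K\hat X_i=X_i+(EB)_i-(NB)_i$, and therefore
\begin{equation}
\label{eq:three}
\sqrt n(W_n\hat X_i-X_i)=\sqrt n(H-I)X_i-H\sqrt n\,(NB)_i+H\sqrt n\,(EB)_i.
\end{equation}

\emph{The first term.} Proposition~\ref{prop:noise} gives $\|EB\|_F=\OP(1)$
and $\|B^\top EB\|=\OP(1/n)$. Then $\|NB\|_F=\oP(1)$ by Eq.~\eqref{eq:NB},
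and $KK^\top=I+\oP(n^{-1/2})$ by Eq.~\eqref{eq:KK}. Considering eigenvalues,
we get $H=I+\oP(n^{-1/2})$. So the first term is $\oP(1)$.

\emph{The second term.} Let $R=NB$ on $\mathcal E_n$ and $R=0$ elsewhere.
Relabeling the vertices preserves the law of $(X,A)$ and permutes the rows
of $R$, since on $\mathcal E_n$ the matrix $N$ does not depend on the choice
of eigenvectors. The rows of $R$ are thus identically distributed. For
$t>0$, the fraction of rows with $\sqrt n\|R_j\|>t$ is at most
$\min(1,\|R\|_F^2/t^2)$. Taking expectations,
\[
\Pr\{\sqrt n\|R_i\|>t\}\leq\Ex\min\bigl(1,\|R\|_F^2/t^2\bigr)\longrightarrow0,
\]
because $\|R\|_F=\oP(1)$. So the second term is $\oP(1)$.

\emph{The third term.} We have $\sqrt n(EB)_i=(G/n)^{-1}\xi_i$, where
$\xi_i=n^{-1/2}\sum_jE_{ij}X_j$. The summand with $j=i$ contributes at most
$n^{-1/2}$ in norm. Given $X_i=x$, the other summands
$(A_{ij}-x^\top X_j)X_j$ are independent and identically distributed, with
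mean zero and covariance $\Delta\Sigma(x)\Delta$. By the classical central
limit theorem, the conditional law of $\Delta^{-1}\xi_i$ tends to
$\mathcal N(0,\Sigma(x))$. By dominated convergence, its unconditional law
tends to the stated mixture. Eq.~\eqref{eq:three} now becomes
\begin{equation}
\label{eq:linear}
\sqrt n(W_n\hat X_i-X_i)=\Delta^{-1}\xi_i+\oP(1),
\end{equation}
and Slutsky's theorem gives the convergence in distribution.

\emph{The limit of $W_n$.} Suppose $\Delta$ is diagonal and strictly
decreasing. All limits in this paragraph are almost sure. Weyl's inequality
gives $\hat S/n\to\Delta$, so $\|B^\top E\hat X\|=o(n)$. Also $K-W_n\to0$,
since $\|KK^\top-I\|\leq2\epsilon$. Dividing Eq.~\eqref{eq:KS} by $n$ yields
$W_n\Delta-\Delta W_n\to0$. Hence the off-diagonal entries of the orthogonal
matrix $W_n$ tend to $0$, and its diagonal entries tend to $1$ in absolute
value. Finally, $X^\top\hat X/n=(G/n)K=\Delta W_n+o(1)$ has nonnegative
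diagonal, so $W_n\to I$.
\end{proof}

\begin{remark}
The right side of Eq.~\eqref{eq:clt} is continuous at $z$ unless, for some
$k$, $z_k=0$ and $F\{x:\Sigma(x)_{kk}=0\}>0$. Outside this degenerate case,
Eq.~\eqref{eq:clt} therefore holds for all $z$. \citet{athreya2013} display
the limit for all $z$ and explain it as convergence in distribution. That
reading is necessary. If $d=1$ and $F$ is the point mass at $-1$, the graph
is complete and $|\hat X_i|<1$, so for any $W_n=\pm1$ the two sides of
Eq.~\eqref{eq:clt} at $z=0$ are $0$ and $1$.
\end{remark}

\subsection{Corollaries}
\label{sec:cor}

Nothing below is needed for Theorem~\ref{thm:main}. We first condition on
the latent position. When $\mathcal B$ is an atom of $F$, the next result
gives the normal limit within one block of a stochastic blockmodel.

\begin{corollary}
\label{cor:conditional}
In the setting of Theorem~\ref{thm:main}, let $F(\mathcal B)>0$.
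Conditionally on $X_i\in\mathcal B$, the law of $\sqrt n(W_n\hat X_i-X_i)$
tends to $F(\mathcal B)^{-1}\int_{\mathcal B}\mathcal N(0,\Sigma(x))\,dF(x)$.
\end{corollary}

\begin{proof}
The error in Eq.~\eqref{eq:linear} remains $\oP(1)$ after conditioning on an
event of fixed positive probability. Integrate the conditional limit of
$\Delta^{-1}\xi_i$ over $\mathcal B$.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, fix distinct indices
$i_1,\dots,i_m$. The vectors $\sqrt n(W_n\hat X_{i_k}-X_{i_k})$ converge
jointly in distribution to $m$ independent copies of the limiting mixture.
\end{corollary}

\begin{proof}
Condition on $X_{i_1},\dots,X_{i_m}$ and drop from each $\xi_{i_k}$ the $m$
summands with $j\in\{i_1,\dots,i_m\}$. For the remaining $j$, the stacked
vectors $(E_{i_1j}X_j,\dots,E_{i_mj}X_j)$ are independent and identically
distributed with mean zero. Their covariance is block diagonal, because
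distinct edges are independent given $X$. Apply the classical central limit
theorem, integrate against $F^{\otimes m}$, and use Eq.~\eqref{eq:linear}.
\end{proof}

The rotation used in the proof of \citet{athreya2013} is the one that takes
the uncentered principal components of $X$ back to $X$. It may be used in
place of ours.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, let $\Delta$ be diagonal and
strictly decreasing. Write $X^\top X=Q_nSQ_n^\top$, with $S$ diagonal and
decreasing and $Q_n$ orthogonal with nonnegative diagonal. Then $Q_n\to I$
almost surely, and Eq.~\eqref{eq:linear}, hence each limit law above, holds
with $Q_n$ in place of $W_n$.
\end{corollary}

\begin{proof}
Since $G/n$ and $S/n$ tend to $\Delta$ almost surely, we have
$Q_n\Delta-\Delta Q_n\to0$, and so $Q_n\to I$. Thus $M=Q_n^\top K\to I$. By
Eq.~\eqref{eq:identity},
\[
B^\top E\hat XK^\top=G^{-1}X^\top EX+(EB)^\top(EB-NB)=\OP(1),
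\]
so Eq.~\eqref{eq:KS} gives $M\hat S-SM=\OP(1)$. The off-diagonal entries of
$M$ are therefore $\OP(1/n)$. As $MM^\top=I+\oP(n^{-1/2})$ and $M\to I$, we
get $M=I+\oP(n^{-1/2})$. Hence $W_n=HQ_nM=Q_n+\oP(n^{-1/2})$, which suffices
because $\hat X_i=\OP(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oned}]
When $d=1$, we have $\Sigma(x)=\delta^{-2}\sigma^2(x)$, and $W_n=1$ because
$K\geq0$. Theorem~\ref{thm:main} settles every $z\neq0$. For $z=0$,
Corollary~\ref{cor:conditional} handles the event $\sigma^2(X_i)>0$. If
$\sigma^2(x)=x\Ex[X_1^3(1-xX_1)]$ vanishes at $x=X_i$, there are two cases.
Either $x=0$ and vertex $i$ is isolated, or $x=1$, $F$ is carried by
$\{0,1\}$, and the graph is a clique together with isolated vertices. In
both cases $\hat X_i\leq X_i$, in agreement with $\Phi(0,0)=1$.
\end{proof}

\section{Discussion}
\label{sec:disc}

The proof separates the roles of the hypotheses. Lemma~\ref{lem:identity}
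uses only that the noise is smaller than the signal. Independence of the
edges enters through Proposition~\ref{prop:noise} and the classical central
limit theorem. Exchangeability of the vertices converts one Frobenius bound
into a bound on one row. Distinct eigenvalues, and Eq.~\eqref{eq:KS}, serve
only to identify the rotation.

The exchangeability step also marks the limit of the method. It treats any
fixed number of vertices, but it does not show that the remainder is
negligible in all rows at once. For uniform bounds and for rates of
convergence, the finer tools of \citet{cape2019}, \citet{abbe2020} and
\citet{xie2024} remain the appropriate ones. Since
Eq.~\eqref{eq:identity} is exact, it may offer a convenient starting point
for those questions as well.

\begin{thebibliography}{99}

\bibitem[Abbe et~al.(2020)]{abbe2020}
E.~Abbe, J.~Fan, K.~Wang, and Y.~Zhong.
Entrywise eigenvector analysis of random matrices with low expected rank.
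\emph{Annals of Statistics}, 48:1452--1474, 2020.

\bibitem[Agterberg and Cape(2023)]{agterberg2023}
J.~Agterberg and J.~Cape.
An overview of asymptotic normality in stochastic blockmodels: cluster
analysis and inference. arXiv:2305.06353, 2023.

\bibitem[Athreya et~al.(2013)]{athreya2013}
A.~Athreya, V.~Lyzinski, D.~J. Marchette, C.~E. Priebe, D.~L. Sussman, and
M.~Tang.
A central limit theorem for scaled eigenvectors of random dot product
graphs. arXiv:1305.7388, 2013. Journal version in \emph{Sankhy\=a A},
78:1--18, 2016.

\bibitem[Athreya et~al.(2018)]{athreya2018}
A.~Athreya, D.~E. Fishkind, M.~Tang, C.~E. Priebe, Y.~Park, J.~T.
Vogelstein, K.~Levin, V.~Lyzinski, Y.~Qin, and D.~L. Sussman.
Statistical inference on random dot product graphs: a survey.
\emph{Journal of Machine Learning Research}, 18(226):1--92, 2018.

\bibitem[Bai and Ng(2020)]{bai2020}
J.~Bai and S.~Ng.
Simpler proofs for approximate factor models of large dimensions.
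arXiv:2008.00254, 2020.

\bibitem[Bai and Ng(2023)]{bai2023}
J.~Bai and S.~Ng.
Approximate factor models with weaker loadings.
\emph{Journal of Econometrics}, 235, 2023. arXiv:2109.03773.

\bibitem[Bhatia(1997)]{bhatia1997}
R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[Cape et~al.(2019)]{cape2019}
J.~Cape, M.~Tang, and C.~E. Priebe.
Signal-plus-noise matrix models: eigenvector deviations and fluctuations.
\emph{Biometrika}, 106:243--250, 2019.

\bibitem[Davis and Kahan(1970)]{davis1970}
C.~Davis and W.~M. Kahan.
The rotation of eigenvectors by a perturbation. III.
\emph{SIAM Journal on Numerical Analysis}, 7:1--46, 1970.

\bibitem[Hoeffding(1963)]{hoeffding1963}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Levin et~al.(2017)]{levin2017}
K.~Levin, A.~Athreya, M.~Tang, V.~Lyzinski, Y.~Park, and C.~E. Priebe.
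A central limit theorem for an omnibus embedding of random dot product
graphs. arXiv:1705.09355, 2017.

\bibitem[Oliveira(2009)]{oliveira2009}
R.~I. Oliveira.
Concentration of the adjacency matrix and of the Laplacian in random graphs
with independent edges. arXiv:0911.0600, 2009.

\bibitem[Park and Hao(2026)]{park2026}
J.~Park and N.~Hao.
Spectral embeddings of degree-$\alpha$ Laplacians in random dot product
graphs. arXiv:2608.10845, 2026.

\bibitem[Rubin-Delanchy et~al.(2022)]{rubin2022}
P.~Rubin-Delanchy, J.~Cape, M.~Tang, and C.~E. Priebe.
A statistical interpretation of spectral embedding: the generalised random
dot product graph.
\emph{Journal of the Royal Statistical Society, Series B}, 84:1446--1473,
2022.

\bibitem[Sussman et~al.(2014)]{sussman2014}
D.~L. Sussman, M.~Tang, and C.~E. Priebe.
Consistent latent position estimation and vertex classification for random
dot product graphs.
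\emph{IEEE Transactions on Pattern Analysis and Machine Intelligence},
36:48--57, 2014.

\bibitem[Tang and Priebe(2018)]{tang2018}
M.~Tang and C.~E. Priebe.
Limit theorems for eigenvectors of the normalized Laplacian for random
graphs. \emph{Annals of Statistics}, 46:2360--2415, 2018.

\bibitem[Xie(2024)]{xie2024}
F.~Xie.
Entrywise limit theorems for eigenvectors of signal-plus-noise matrix models
with weak signals. \emph{Bernoulli}, 30, 2024. arXiv:2106.09840.

\bibitem[Young and Scheinerman(2007)]{young2007}
S.~J. Young and E.~R. Scheinerman.
Random dot product graph models for social networks.
In \emph{Algorithms and Models for the Web-Graph}, pages 138--149. Springer,
2007.

\end{thebibliography}

\end{document}
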